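\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathfrak r}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
\allowdisplaybreaks

\begin{document}

\title[Stochastic doubly nonlinear diffusion]{The sharp solvability threshold for stochastic doubly nonlinear diffusion and the failure of Yosida approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the equation $du=\dv(|u|^{-\gamma}|\nabla u|^{p-2}\nabla u)\,dt+\sigma(x,u)\,dW$ on the torus is solvable, for every $p>1$, in every dimension, and for nonlinear, space-dependent Lipschitz noise. The critical value of $\gamma$ is $p-1$ if $\sigma(\cdot,0)$ vanishes identically and $p/2$ if it vanishes nowhere. Below the critical value we prove existence, pathwise uniqueness and $L^1$-contraction of kinetic solutions. At and above it, no sign-changing initial value has even a local solution. Thus an arbitrarily weak smooth noise destroys solutions when $p>2$ and creates them when $p<2$. In particular, Trudinger's equation with nowhere vanishing additive noise is well posed if and only if $p<4$.

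Above the threshold, spatially constant noise causes instantaneous extinction. We also construct a multi-valued, densely defined, $m$-accretive operator in $L^1$ whose Yosida and implicit Euler approximations fail to converge once a single Brownian motion is added. Hence the Crandall--Liggett theorem has no stochastic counterpart in $L^1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many models of nonlinear diffusion under random forcing are stochastic evolution inclusions
\begin{equation}\label{sei}
du+\mathcal A(u)\,dt\ni\sigma(u)\,dW .
\end{equation}
The variational theory of Pardoux and of Krylov and Rozovskii solves \eqref{sei} for monotone operators in a Gelfand triple (cf.~\cite{LR}). R\"ockner, Shang and Zhang \cite{RSZ} treated pseudo-monotone operators, and Gess and T\"olle \cite{GT} treated singular multi-valued ones. Recently, Fan, Hong and Liu \cite{FHL} used a generalized Yosida approximation to cover multi-valued operators with any coercivity exponent larger than one.

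Two principal examples in \cite{FHL} are the porous media operator $-\Delta\Psi(u)$, which is monotone in $H^{-1}$, and the operator $-\dv\Phi(\nabla u)$, which is monotone in $L^2$. Their common generalization
\[
\mathcal A(u)=-\dv\Phi(\nabla\Psi(u))
\]
describes non-Newtonian filtration and the flow of ice sheets. In general it is monotone in neither space. Without noise this does no harm: $\mathcal A$ is accretive in $L^1$, the theorem of Crandall and Liggett \cite{CL} applies, and there is a general theory of existence and uniqueness \cite{AL,Otto,CW}. The lack of a stochastic counterpart of the accretive theory was pointed out in \cite{Sc}. This paper asks how much of the deterministic theory survives the addition of noise.

\subsection{Beyond the variational framework}

We study the model equation
\begin{equation}\label{eq}
du=\dv\big(|u|^{-\gamma}|\nabla u|^{p-2}\nabla u\big)\,dt+\sigma(x,u)\,dW\quad\text{on }\T,\qquad u(0)=u_0,
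\end{equation}
where $p>1$ and $\gamma\in\R$. For $\gamma=(1-m)(p-1)$ with $m>0$, the drift is a positive multiple of the Leibenson operator $\Delta_p(|u|^{m-1}u)$.

The case $\gamma=0$ belongs to the variational theory. The case $p=2$ has been treated in $H^{-1}$ \cite{RRW} and, for nonlinear noise, by kinetic and entropy methods \cite{DHV,GH,DGG}. In particular, Dareiotis, Gerencs\'er and Gess \cite{DGG} obtained well-posedness for $p=2$ and all $m>1$. Much less is known when both nonlinearities are present. Sapountzoglou, Wittbold and Zimmermann \cite{SWZ} require $\Psi^{-1}$ to be Lipschitz. Scarpa and Stefanelli \cite{SS} require $\Psi^{-1}$ to be strongly monotone and both operators to grow linearly, and they prove uniqueness when one operator is linear. These hypotheses exclude every power $m\ne1$.

We prove that \eqref{eq} is well posed for all bounded initial values exactly in the following range:
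\[
\begin{array}{ll}
\gamma<p-1,&\text{if }\sigma(x,0)=0\text{ for all }x,\\[1mm]
\gamma<p/2,&\text{if }\sigma(x,0)\ne0\text{ for all }x.
\end{array}
\]
The first line includes the deterministic equation. The thresholds agree only at $p=2$, so the effect is invisible for porous media and fast diffusion equations.

The exponent $p/2$ has a simple heuristic explanation. In the layer where $|u|\approx h$, the dissipation $h^{-\gamma}|\nabla u|^p$ must balance the It\^o correction, which is of order one. The layer therefore has volume $h^{1-\gamma/p}$, and the flux in it has size $h^{-\gamma/p}$. Summing over dyadic layers, the flux is integrable when $\gamma<p/2$.

The main difficulty is to bound the volume of this layer, since the singular drift can hold the solution near zero against the noise. Our tool is a function $\Lambda(r,s)$ which is concave in each variable and convex in the direction $(1,1)$. In It\^o's formula for $\Lambda(u(x),u(y))$, the dissipation acts on each variable separately, while the noise moves both together. The two contributions therefore have the same sign, and both can be bounded. Applied to one solution, this gives the occupation estimate needed for existence. Applied to two solutions, it controls the errors in the doubling of variables and gives uniqueness.

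\subsection{Extinction and multi-valued equations}

Finite-time extinction has mostly been studied for linear multiplicative noise, in connection with self-organized criticality \cite{BDR,G15,FHL}. Noise that does not vanish at zero can have a much stronger effect. If $\gamma>p/2$ and the noise is spatially constant, we show that the regularized solutions forget a mean-zero initial value instantaneously.

The sandpile graph $\Psi=\sign$ is the multi-valued endpoint $m=0$. For this graph and a suitable smooth bi-Lipschitz $\Phi$, we show that the Yosida approximations of \eqref{sei} have no limit, even when the noise is a constant multiple of one Brownian motion.

Section 2 introduces the notion of solution and three elementary inequalities. Section 3 establishes the threshold, and Section 4 treats instantaneous extinction. Section 5 contains the applications and the multi-valued counterexample. The Appendix verifies the properties of the operator used there.

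\section{Preliminaries}

Let $\T$ be the torus of unit volume, let $T>0$ and $p'=p/(p-1)$, and write $\|\cdot\|_k$ for the norm of $L^k$. Let $W=(\beta_k)_{k\ge1}$ be independent Brownian motions with respect to a normal filtration. The coefficient $\sigma:\T\times\R\to\ell^2$ satisfies the following condition, with either $\iota=0$ or $\iota=1$.

\begin{enumerate}
\item[$(\mathbf H_\sigma^\iota)$] There is $L\ge1$ such that, for all $x,y,r,s$,
\begin{gather*}
|\sigma(x,r)|\le L(\iota+|r|),\qquad |\sigma(x,0)|\ge\iota/L,\\
|\sigma(x,r)-\sigma(y,s)|\le L|r-s|+L(\iota+|r|)|x-y|.
\end{gather*}
\end{enumerate}
We put $\gamma_0=p-1$ and $\gamma_1=p/2$.

\subsection{Kinetic solutions}

Let $\mathcal T$ be the class of $u\in L^1(\T)$ such that $S(u)\in W^{1,p}$ for every Lipschitz $S$ whose derivative has compact support in $\R\setminus\{0\}$. The rule $\nabla S(u)=S'(u)\nabla u$ defines $\nabla u$ on $\{u\neq0\}$. The flux and the dissipation are
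\[
q=|u|^{-\gamma}|\nabla u|^{p-2}\nabla u,\qquad e=|u|^{-\gamma}|\nabla u|^p .
\]
On $\{u=0\}$ we set $\nabla u$, $q$ and $e$ equal to zero. The following is the usual notion of kinetic solution \cite{CP,DHV}, written for \eqref{eq}.

\begin{definition}\label{def}
Let $\tau\le T$ be a stopping time and $u_0\in L^1$. A \emph{solution} of \eqref{eq} on $[0,\tau]$ is an adapted process $u$ with paths in $C([0,\tau];L^1)$ for which there is a random measure $\nu\ge0$ on $[0,\tau]\times\T\times\R$ with the following properties.

(i) $u(t)\in\mathcal T$ for a.e.~$(\omega,t)$, and $\nu\ge e\,dt\,dx\,\delta_{u(t,x)}(dr)$.

(ii) $\E\int_0^\tau\|q\|_1dt<\infty$ and, with $|\nu|$ denoting the total mass,
\[
\mathcal E(u):=\E\Big[\sup_{t\le\tau}\|u(t)\|_1+\int_0^\tau\|u\|_2^2\,dt+|\nu|\Big]<\infty .
\]

(iii) For $\phi\in C^1(\T)$ and $\eta\in C^2(\R)$ with $\eta''$ compactly supported, a.s.\ for all $t\le\tau$,
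\begin{align}
\int\eta(u(t))\phi={}&\int\eta(u_0)\phi-\int_0^t\!\!\int\eta'(u)\,q\cdot\nabla\phi-\int_{[0,t]\times\T\times\R}\eta''(r)\phi(x)\,d\nu\nonumber\\
&+\frac12\int_0^t\!\!\int\eta''(u)|\sigma(x,u)|^2\phi+\int_0^t\Big(\int\eta'(u)\sigma(x,u)\phi\Big)dW.\label{ito}
\end{align}
\end{definition}

\begin{rem}
For $\eta(r)=r$, identity \eqref{ito} is \eqref{eq} in the sense of distributions. Conversely, a distributional solution with $u\in L^p(0,\tau;W^{1,p})$ and $q\in L^{p'}$ satisfies \eqref{ito} with $\nu=e\,\delta_u$. To see this, mollify in $x$ and apply the scalar It\^o formula. If the quantities in (ii) are only finite almost surely, stopping makes them integrable.
\end{rem}

\subsection{Three inequalities}

\begin{lemma}\label{cross}
For $u\in\mathcal T$ and $h>0$,
\[
\min\big\{|\{u>h\}|,\,|\{u<-h\}|\big\}\le\frac Ch\int_{\{|u|\le h\}}|\nabla u|.
\]
\end{lemma}

\begin{proof}
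Apply the $L^1$ Poincar\'e inequality to $(u\vee\frac h2)\wedge h$.
\end{proof}

For vectors $z,z'$ write $a(z)=|z|^{p-2}z$, $Z=|z|+|z'|$ and $\mathcal V(z,z')=Z^{p-2}|z-z'|^2$.

\begin{lemma}\label{alg}
If $|k-1|\le\theta$ and $|l-1|\le\theta$, then
\[
\big(a(z)-k\,a(z')\big)\cdot(z-lz')\ge c\,\mathcal V(z,z')-C\theta^2Z^p .
\]
\end{lemma}

\begin{proof}
Recall that $(a(z)-a(z'))\cdot(z-z')\ge c\mathcal V$ and $|a(z)-a(z')|\le CZ^{p-2}|z-z'|$. Hence the left side is at least $c\mathcal V-C\theta\mathcal V^{1/2}Z^{p/2}-\theta^2Z^p$. Young's inequality gives the claim.
\end{proof}

For $F\in C^2(\R^2)$ and $b,\tilde b\in\ell^2$, put $D^2F[b,\tilde b]=F_{rr}|b|^2+2F_{rs}\,b\cdot\tilde b+F_{ss}|\tilde b|^2$. Given $h>0$, we use throughout the notation
\[
X=r+s,\qquad Y=r-s,\qquad \rho=(h^2+X^2+Y^2)^{1/2}.
\]

\begin{lemma}\label{saddle}
Let $\eps\in(0,1)$ and $h>0$. There is a smooth function $\Lambda(r,s)$ such that $|D^i\Lambda|\le C_\eps\rho^{1+\eps-i}$ for $i=0,1,2$, and
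\[
\Lambda_{rr},\ \Lambda_{ss}\le-\rho^{\eps-1},\qquad
D^2\Lambda[b,\tilde b]\ge\rho^{\eps-1}\Big(\frac\eps2|b+\tilde b|^2-C_\eps|b-\tilde b|^2\Big).
\]
\end{lemma}

\begin{proof}
The Hessian of $g(\zeta)=|\zeta|^{1+\eps}/(1+\eps)$ on $\R^3\setminus\{0\}$ lies between $\eps|\zeta|^{\eps-1}I$ and $|\zeta|^{\eps-1}I$. Define $\vartheta\in(0,1)$ by $\vartheta^{1+\eps}=\eps^2/6$, and set
\[
\Lambda=g(h,X,Y)-\frac3\eps\,g(\vartheta h,\vartheta X,Y).
\]
The length of $(\vartheta h,\vartheta X,Y)$ lies between $\vartheta\rho$ and $\rho$. This gives the bounds on $D^i\Lambda$, as well as $\Lambda_{rr},\Lambda_{ss}\le2\rho^{\eps-1}-3\rho^{\eps-1}$ and
\[
D^2\Lambda[b,\tilde b]\ge\eps\rho^{\eps-1}|b+\tilde b|^2-\frac3\eps(\vartheta\rho)^{\eps-1}\big(\vartheta^2|b+\tilde b|^2+|b-\tilde b|^2\big).
\]
Since $\frac3\eps\vartheta^{1+\eps}=\frac\eps2$, the lemma follows.
\end{proof}

Finally, let $\kappa_\delta$ be the convolution square of an even mollifier supported in the ball of radius $\delta/2$. Then $\|\nabla\kappa_\delta\|_1\le C/\delta$, and Jensen's inequality gives
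\begin{equation}\label{pd}
\iint\1_A(x)\1_A(y)\kappa_\delta(x-y)\,dx\,dy\ge|A|^2 .
\end{equation}
We also fix a smooth even convex function $j$ with $j(\xi)=|\xi|$ for $|\xi|\ge1$ and $j''>0$ on $[-\frac12,\frac12]$.

\section{Well-posedness}

\subsection{Main results}

In this section $d\ge1$ and $p>1$ are arbitrary, and $(\mathbf H^\iota_\sigma)$ holds.

\begin{theorem}\label{exist}
Let $\gamma<\gamma_\iota$ and $u_0\in L^\infty$. Then \eqref{eq} has a solution $u$ on $[0,T]$, on the given stochastic basis. The solutions $u_n$ of the regularized equations \eqref{app} below satisfy
\[
\lim_{n\to\infty}\E\sup_{t\le T}\|u_n(t)-u(t)\|_1=0 .
\]
\end{theorem}

\begin{theorem}\label{uniq}
Let $\gamma<\gamma_\iota$. Any two solutions $u,v$ on $[0,\tau]$, with initial values $u_0,v_0\in L^1$, satisfy
\[
\E\|(u(\tau)-v(\tau))^+\|_1\le\|(u_0-v_0)^+\|_1 .
\]
In particular, pathwise uniqueness and the comparison principle hold.
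\end{theorem}

We say that $u_0$ \emph{changes sign} if $\{u_0>0\}$ and $\{u_0<0\}$ both have positive measure.

\begin{theorem}\label{non}
Let $\gamma\ge\gamma_\iota$, and let $u_0\in L^1$ change sign. Then there is no stochastic basis on which \eqref{eq} has a solution on an interval $[0,\tau]$ with $\PP(\tau>0)>0$.
\end{theorem}

\begin{rem}
(i) To our knowledge, Theorems \ref{exist} and \ref{uniq} are new for $p\ne2$ and $\gamma\ne0$, including the degenerate range $\gamma<0$. For $p=2$, Gess and R\"ockner \cite{GR} used decay of the noise at zero to compensate for the singularity of the drift when constructing strong solutions. Theorem \ref{non} shows that for $p>2$ such decay can decide whether a solution exists at all.

(ii) We do not treat coefficients for which $\sigma(\cdot,0)$ vanishes on a nonempty proper subset of $\T$. This case does not occur if $|\sigma(x,0)|$ is independent of $x$, as for spatially stationary noise.
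\end{rem}

\subsection{Approximating sequences}

Let $\bar p=p\vee2$ and $c_n(r)=((|r|\vee n^{-1})\wedge n)^{-\gamma}$. For any $\gamma\in\R$ consider
\begin{equation}\label{app}
du_n=\big(\dv(q_n+b_n)+f_n\big)dt+\sigma(x,u_n)\,dW,\qquad u_n(0)=u_0,
\end{equation}
where
\[
q_n=c_n(u_n)a(\nabla u_n),\qquad b_n=\tfrac1n|\nabla u_n|^{\bar p-2}\nabla u_n,\qquad f_n=-\tfrac1n|u_n|^{\bar p-2}u_n .
\]
Put $e_n=c_n(u_n)|\nabla u_n|^p$ and $\nu_n=(e_n+\frac1n|\nabla u_n|^{\bar p})\,dt\,dx\,\delta_{u_n}(dr)$.

\begin{lemma}\label{applem}
For $u_0\in L^\infty$, equation \eqref{app} has a unique probabilistically strong variational solution in the triple $W^{1,\bar p}\subset L^2\subset(W^{1,\bar p})^*$. It satisfies \eqref{ito} with $q_n$ and $\nu_n$, and with the additional term $\int_0^t\int\eta'(u_n)(f_n\phi-b_n\cdot\nabla\phi)$. For all $k\ge2$ and $K\ge1$, with constants independent of $n$,
\begin{gather}
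\mathcal E(u_n)+\E\sup_t\|u_n\|_2^2\le C,\qquad\sup_t\E\|u_n\|_k^k\le C_k,\label{mom}\\
\E\int_0^T\!\!\int(|b_n|+|f_n|)\le Cn^{-1/\bar p},\qquad\E\int_0^T\!\!\int_{\{|u_n|>K\}}|q_n|\le\frac CK .\label{tail}
\end{gather}
For two solutions of \eqref{app}, the function $t\mapsto\E\|u_n(t)-v_n(t)\|_1$ is nonincreasing.
\end{lemma}

\begin{proof}
By \cite[Corollary 2.7]{RSZ}, an equation $du=A(u)dt+B(u)dW$ in a triple with compact embedding $V\subset H$ has a probabilistically weak solution under the following conditions: $-A$ is hemicontinuous and pseudo-monotone; $B$ is Lipschitz from $H$ to the Hilbert--Schmidt operators; and
\[
\langle A(u),u\rangle\le-c\|u\|_V^{\bar p},\qquad\|A(u)\|_{V^*}\le C(1+\|u\|_V^{\bar p-1}).
\]
These conditions hold here, because the operator is of Leray--Lions type and $c_n$ is bounded and Lipschitz.

Let $u,v$ be two solutions and $j_\eps=\eps j(\cdot/\eps)$. As in \cite{VZ}, monotonicity bounds the drift of $\int j_\eps(u-v)$ by
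\[
\int j_\eps''(u-v)\Big(|c_n(u)-c_n(v)|\,|\nabla v|^{p-1}|\nabla(u-v)|+L^2|u-v|^2\Big).
\]
This is at most $C_n\int_{\{0<|u-v|\le\eps\}}(|\nabla u|+|\nabla v|)^p+C\eps$. Letting $\eps\to0$ gives the last assertion and pathwise uniqueness. The Yamada--Watanabe theorem \cite[Appendix E]{LR} then gives a strong solution.

The modified identity \eqref{ito} follows by mollification. Take $\phi=1$ and convex $\eta$ increasing to $|r|^k$. Gronwall's lemma and the Burkholder--Davis--Gundy inequality give \eqref{mom}. The first bound in \eqref{tail} follows from \eqref{mom} by H\"older's inequality. So does the second, since $|q_n|=c_n(u_n)^{1/p}e_n^{1/p'}$ and $c_n(r)\le|r|^{|\gamma|}$ for $|r|\ge1$.
\end{proof}

In the next two subsections, the pair $u,v$ is of one of two kinds.
\begin{itemize}
\item Both are solutions of \eqref{eq} on $[0,\tau]$. We then put $n_*=\infty$.
\item They solve \eqref{app} with indices $n,n'$ and are restricted to $[0,\tau]$. We then put $n_*=n\wedge n'$ and drop the indices.
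\end{itemize}
Let $\rr=n_*^{-1/\bar p}$, and mark the objects belonging to $v$ by a tilde. Constants may depend on $d,p,\gamma,L,T$, on a bound for $\mathcal E(u)+\mathcal E(v)$ and, for \eqref{app}, on $\|u_0\|_\infty+\|v_0\|_\infty$. They do not otherwise depend on $n,n',\tau$.

\subsection{Occupation estimates}

Let $\mu$ be the restriction of $\PP\otimes dt\otimes dx$ to $\{t\le\tau\}$. For $0<h\le1$ define
\begin{align*}
N(h)&=\mu(|u|\le h),& M(h)&=\E\,\nu(|r|\le h),\\
Q(h)&=\int_{\{|u|\le h\}}|q|\,d\mu,& P(h)&=\int_{\{|u|\le h\}}|\nabla u|\,d\mu .
\end{align*}

\begin{lemma}
We have
\begin{equation}\label{M}
M(h)\le C\big(h+\iota N(h)\big).
\end{equation}
If $\gamma\ge0$ and $h\ge1/n_*$, then
\begin{equation}\label{P}
P(h)\le h^{\gamma/p}M(h)^{1/p}\,\mu(0<|u|\le h)^{1/p'} .
\end{equation}
\end{lemma}

\begin{proof}
Let $h'>h$. In \eqref{ito} take $\phi=1$ and an even $\eta$ with $\eta(0)=0$ and $\1_{[-h,h]}\le\eta''\le\1_{[-h',h']}$. Since $\eta\geq 0$ and $\eta'(u_n)f_n\le0$,
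\[
M(h)\le h'\|u_0\|_1+\tfrac12L^2(\iota+h')^2\mu(|u|\le h').
\]
Letting $h'\downarrow h$ gives \eqref{M}. On $\{|u|\le h\}$ we have $|\nabla u|\le h^{\gamma/p}e^{1/p}$, so H\"older's inequality gives \eqref{P}.
\end{proof}

Let $\pi=\mu\otimes dy$. In integrals against $\pi$, the objects belonging to $u$ are evaluated at $x$ and those belonging to $v$ at $y$. Functions of $(r,s)$ are evaluated at $(u(t,x),v(t,y))$, and kernels at $x-y$. In particular, $\sigma=\sigma(x,u(t,x))$ and $\tilde\sigma=\sigma(y,v(t,y))$. The next lemma is a form of Kru\v zkov's doubling of variables (cf.~\cite{DHV}).

\begin{lemma}\label{double}
Let $F\in C^2(\R^2)$ have bounded first and second derivatives, and let $\kappa$ be a smooth probability density on $\T$. Then $I(t)=\iint F(u(t,x),v(t,y))\kappa(x-y)\,dx\,dy$ satisfies
\begin{equation}\label{two}
\E I(\tau)-I(0)=-\int(F_rq-F_s\tilde q)\cdot\nabla\kappa\,d\pi-\mathcal D(F)+\frac12\int D^2F[\sigma,\tilde\sigma]\,\kappa\,d\pi+\mathcal R .
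\end{equation}
Here $|\mathcal R|\le C\|\nabla F\|_\infty(1+\|\nabla\kappa\|_1)\,\rr$ and
\[
\mathcal D(F)=\E\iint F_{rr}(r,v(t,y))\,\kappa\,dy\,\nu(dt,dx,dr)+\E\iint F_{ss}(u(t,x),s)\,\kappa\,dx\,\tilde\nu(dt,dy,ds).
\]
\end{lemma}

\begin{proof}
By \eqref{ito}, $\int\eta_1(u)\phi_1$ and $\int\eta_2(v)\phi_2$ are continuous real semimartingales. It\^o's product rule gives the analogue of \eqref{two} for the test function $\eta_1(r)\eta_2(s)\phi_1(x)\phi_2(y)$, where the covariation supplies the term with $F_{rs}$. If $F$ has compact support, approximate $F$ in $C^2$ and $\kappa(x-y)$ in $C^1$ by finite sums of products. For general $F$, multiply by a dilated cutoff. The first and second derivatives stay uniformly bounded, so dominated convergence applies by Definition \ref{def}(ii). The terms containing $b_n$ and $f_n$ make up $\mathcal R$, which is bounded by \eqref{tail}.
\end{proof}

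The following estimate is the basis of both existence and uniqueness. It holds for every $\gamma$.

\begin{proposition}\label{key}
For $\eps\in(0,1)$ there is $\delta_0=\delta_0(\eps,L)\in(0,\frac14)$ such that, for $0<h\le H\le\delta_0$ and $0<\delta\le\delta_0$,
\begin{equation}\label{keyest}
\int(\iota+e+\tilde e)\,\rho^{\eps-1}\kappa_\delta\,d\pi\le C_\eps\Big(\frac1H+\frac{Q(H)+\tilde Q(H)+\rr}\delta\Big).
\end{equation}
If $\sigma$ does not depend on $x$, the integral with $\kappa_\delta$ replaced by $1$ is at most $C_\eps/H$.
\end{proposition}

\begin{proof}
Choose $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. With $\Lambda$ from Lemma \ref{saddle}, put
\[
F(r,s)=\chi(r/H)\chi(s/H)\Lambda(r,s).
\]
Then $|F|+|\nabla F|\le C_\eps$. Outside the square $[-\frac H2,\frac H2]^2$ we have $\rho\ge H/2$, and hence $|D^2F|+\rho^{\eps-1}\le C_\eps/H$.

Inside this square $F=\Lambda$. If $\iota=0$, then $|\sigma|+|\tilde\sigma|\le2L\rho$, so that $D^2F[\sigma,\tilde\sigma]\ge-C_\eps$. If $\iota=1$ and $|x-y|\le\delta$, then
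\[
|\sigma-\tilde\sigma|\le3L\delta_0,\qquad|\sigma+\tilde\sigma|\ge2/L-3L\delta_0 .
\]
For small $\delta_0$, Lemma \ref{saddle} therefore gives, for all $(r,s)$ and $|x-y|\le\delta$,
\[
-F_{rr},\ -F_{ss}\ge\rho^{\eps-1}-\frac{C_\eps}H,\qquad D^2F[\sigma,\tilde\sigma]\ge c_\eps\iota\,\rho^{\eps-1}-\frac{C_\eps}H .
\]
Since $\nu\ge e\,\delta_u$, $\tilde\nu\ge\tilde e\,\delta_v$ and $\E(|\nu|+|\tilde\nu|)\le C$, we obtain
\[
-\mathcal D(F)\ge\int(e+\tilde e)\rho^{\eps-1}\kappa_\delta\,d\pi-\frac{C_\eps}H .
\]
As $F$ is supported in $[-H,H]^2$, the flux term in \eqref{two} has modulus at most $C_\eps(Q(H)+\tilde Q(H))/\delta$. This proves \eqref{keyest}. If $\sigma$ does not depend on $x$, the restriction $|x-y|\le\delta$ is not needed. We may then take $\kappa=1$, and the flux term vanishes.
\end{proof}

\begin{corollary}\label{flux}
If $\gamma<\gamma_\iota$, there is $\alpha=\alpha(p,\gamma,\iota)\in(0,1]$ such that
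\[
Q(h)\le Ch^\alpha,\qquad0<h\le1 .
\]
\end{corollary}

\begin{proof}
Let $\gamma_+=\gamma\vee0$. On $\{0<|u|\le1\}$ we have $|q|\le|u|^{-\gamma_+/p}e^{1/p'}$, so
\begin{equation}\label{shell}
Q(h)-Q(h/2)\le Ch^{-\gamma_+/p}M(h)^{1/p'}N(h)^{1/p}.
\end{equation}
Also $Q(0+)=0$, because $q$ is integrable and vanishes on $\{u=0\}$. If $\iota=0$, insert \eqref{M} and sum over dyadic scales. This gives the claim with $\alpha=(p-1-\gamma_+)/p$.

If $\iota=1$, choose $\eps$ so that $\alpha=(1-\eps)/2-\gamma_+/p>0$. Apply \eqref{keyest} with $v=u$ and $H=\delta=\delta_0$. We have $\rho\le\sqrt5\,h$ when $|r|,|s|\le h$, so \eqref{pd} yields
\begin{equation}\label{occ}
N(h)^2\le T\,\E\int_0^\tau|\{|u(t)|\le h\}|^2\,dt\le Ch^{1-\eps}\big(1+Q(1)\big).
\end{equation}
(For $h>\delta_0$ this is trivial.) Combining \eqref{M}, \eqref{shell} and \eqref{occ} gives $Q(h)\le Ch^\alpha(1+Q(1))^{1/2}$. Since $Q(1)$ is finite, the case $h=1$ implies $Q(1)\le C$.
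\end{proof}

\subsection{Stability}

Assume $\gamma<\gamma_\iota$. For small $\delta>0$ set
\begin{equation}\label{par}
\theta=\delta^{1-\alpha/8},\qquad h=\delta^{2/\alpha},\qquad R=\theta\sqrt{h^2+X^2},\qquad w=\frac{j''(Y/R)}R,
\end{equation}
and let $G=\{r\in\R:h\le|r|\le n_*/2\}$.

\begin{proposition}\label{stab}
For all sufficiently small $\delta$ and all $n_*\ge2/h$,
\begin{align*}
\E\iint|u(\tau,x)-v(\tau,y)|\,\kappa_\delta\,dx\,dy&+c\int\1_G(u)\1_G(v)\,w\,|u|^{-\gamma}\mathcal V(\nabla u,\nabla v)\,\kappa_\delta\,d\pi\\
&\le\iint|u_0(x)-v_0(y)|\,\kappa_\delta\,dx\,dy+C\delta^{\alpha/4}+C_\delta\,\rr .
\end{align*}
\end{proposition}

\begin{proof}
\textbf{Step 1 (The test function).} We apply Lemma \ref{double} to $F=R\,j(\xi)$, where $\xi=Y/R$. This function satisfies $|r-s|\le F\le|r-s|+R$ and $|F_r|,|F_s|\le2$. Let $R'$ and $R''$ denote derivatives in $X$. Direct differentiation gives
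\[
D^2F[b,\tilde b]=w\,|\lambda_1b-\lambda_2\tilde b|^2+w_0\,|b+\tilde b|^2,
\]
where $\lambda_1=1-\xi R'$, $\lambda_2=1+\xi R'$ and $w_0=(j(\xi)-\xi j'(\xi))R''$. Both $w$ and $w_0$ vanish outside $\Gamma=\{|Y|\le R\}$. On $\Gamma$, the width $R$ is comparable to $\theta\rho$, and
\begin{equation}\label{w}
|\lambda_i-1|\le\theta,\qquad0\le w\le\frac C{\theta\rho},\qquad0\le w_0\le\frac{C\theta}\rho .
\end{equation}
Since $\delta\le\theta$, we have $|\sigma-\tilde\sigma|\le C\theta(\iota+\rho)$ on $\Gamma$ when $|x-y|\le\delta$. Consequently,
\begin{equation}\label{noise}
D^2F[\sigma,\tilde\sigma]\le C\theta\,(\iota/\rho+\rho).
\end{equation}

\textbf{Step 2 (Flux and dissipation).} We may assume $\theta\le\frac18$. If $(r,s)\in\Gamma$ and $r\in G$, then $|Y|\le\theta(3|r|+|Y|)$, and so $|r-s|\le4\theta|r|$. Thus $|r|$ and $|s|$ lie in $[1/n_*,n_*]$, where the regularization does not alter the mobility. Moreover $|s|^{-\gamma}/|r|^{-\gamma}=1+O(\theta)$. The same holds if $s\in G$.

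In particular, for $r\in G$ the derivative of $s\mapsto F_r(r,s)$ has compact support in $\R\setminus\{0\}$. Where $u(x)\in G$ we may therefore integrate by parts in $y$:
\[
\int F_r\,q\cdot(\nabla\kappa_\delta)(x-y)\,dy=\int F_{rs}\,q\cdot\nabla v\;\kappa_\delta(x-y)\,dy .
\]
The term containing $\tilde q$ is treated in the same way where $v(y)\in G$. By Corollary \ref{flux} and \eqref{tail}, the remaining parts of the flux term are bounded by $C(h^\alpha+\rr)/\delta$. Since $F_{rr},F_{ss}\ge0$, the first two terms on the right of \eqref{two} sum to at most
\[
-\int\mathcal B\,\kappa_\delta\,d\pi+C\delta+C\rr/\delta,
\]
where
\[
\mathcal B=F_{rr}e+F_{ss}\tilde e+F_{rs}\big(\1_G(u)\,q\cdot\nabla v+\1_G(v)\,\tilde q\cdot\nabla u\big).
\]
We claim that
\begin{equation}\label{B}
\mathcal B\ge c\,\1_G(u)\1_G(v)\,w\,|u|^{-\gamma}\mathcal V(\nabla u,\nabla v)-C\theta\,\frac{e+\tilde e}\rho .
\end{equation}
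This is clear outside $\Gamma$, and also when neither value lies in $G$. In the other cases the two mobilities are comparable, so $|q||\nabla v|+|\tilde q||\nabla u|\le C(e+\tilde e)$. By \eqref{w}, the part of $\mathcal B$ containing $w_0$ is then absorbed in the last term of \eqref{B}. If both values lie in $G$, the part containing $w$ equals
\[
w\,(\lambda_1q-\lambda_2\tilde q)\cdot(\lambda_1\nabla u-\lambda_2\nabla v)
=w\lambda_1^2|u|^{-\gamma}\big(a(\nabla u)-k\,a(\nabla v)\big)\cdot(\nabla u-l\nabla v)
\]
with $k,l=1+O(\theta)$. Lemma \ref{alg} and \eqref{w} give \eqref{B}. If only one value lies in $G$, this part is bounded below by the same expression with the gradients replaced by their lengths, and the scalar case of Lemma \ref{alg} applies.

\textbf{Step 3 (The error near zero).} By \eqref{noise} and \eqref{B}, apart from $C\theta+C\rr/\delta$ the only remaining error is a constant times $\theta\int(\iota+e+\tilde e)\rho^{-1}\kappa_\delta\,d\pi$. Take $\eps=\alpha^2/16$ and $H=\delta^{1/2}$. Then
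\[
\rho^{-1}\le h^{-\eps}\rho^{\eps-1}=\delta^{-\alpha/8}\rho^{\eps-1}.
\]
By Proposition \ref{key} and Corollary \ref{flux}, the error is at most
\[
C\delta^{1-\alpha/4}\big(\delta^{-1/2}+\delta^{\alpha/2-1}+\rr/\delta\big)\le C\delta^{\alpha/4}+C_\delta\,\rr .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{exist}}

Write $\varpi(\delta)=\iint|u_0(x)-u_0(y)|\kappa_\delta\,dx\,dy+C\delta^{\alpha/4}$, which tends to zero with $\delta$.

\textbf{Step 1 (Convergence of the solutions).} We have
\[
\|u_n-u_k\|_1\le\iint\big(|u_n(x)-u_k(y)|+|u_k(x)-u_k(y)|\big)\kappa_\delta\,dx\,dy .
\]
Given $\lambda>0$, apply Proposition \ref{stab} to both terms, stopping when $\|u_n-u_k\|_1$ reaches $\lambda$ or at time $T$. This gives
\[
\limsup_{n,k\to\infty}\PP\Big(\sup_t\|u_n-u_k\|_1\ge\lambda\Big)\le2\varpi(\delta)/\lambda .
\]
Let $\delta\to0$. By \eqref{mom}, $u_n$ converges in $L^1(\Omega;C([0,T];L^1))$ to an adapted process $u$. From now on $\tau=T$. By \eqref{mom} again, $u_n\to u$ in $L^2(\mu)$.

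\textbf{Step 2 (Convergence of the gradients).} We use the dissipation term in Proposition \ref{stab}, in the spirit of \cite{BM}. Fix $K\ge1$. Let $E_K=\{1/K\le|u|\le K\}$, and let $S$ be a primitive of $\1_{\{1/(2K)\le|r|\le2K\}}$. The sequence $S(u_n)$ is bounded in $L^p(\Omega\times[0,T];W^{1,p})$. Hence $S(u)$ belongs to this space, and $\nabla S(u_n)\rightharpoonup\nabla S(u)$. Since $K$ is arbitrary, $u\in\mathcal T$ a.e. Moreover,
\[
\int|S(u(x))-S(u(y))|\,\kappa_\delta\,d\pi\le C_K\delta .
\]
Let $B$ be the set of $(\omega,t,x,y)\in E_K\times\T$ at which each of
\[
|u(x)-u(y)|,\qquad|u_n(x)-u(x)|,\qquad|u_k(y)-u(y)|
\]
is at most $\theta/(8K)$. On $E_K$, the function $S$ has slope one within distance $1/(2K)$ of $u(x)$. Thus the rest of $E_K\times\T$ has $\kappa_\delta\pi$-measure at most $C_K\delta/\theta+o(1)$ as $n,k\to\infty$.

On $B$, the values $u_n(x)$ and $u_k(y)$ have the same sign, their moduli lie in $(\frac1{2K},2K)$, and $|Y|\le R/2$. For small $\delta$ and large $n,k$, both values lie in $G$ and $w|u_n|^{-\gamma}\ge c_K$. Proposition \ref{stab} gives
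\[
\int_B\mathcal V\big(\nabla u_n(x),\nabla u_k(y)\big)\kappa_\delta\,d\pi\le C_K\varpi(\delta)+o(1).
\]
For $p\ge2$ we have $|z-z'|^p\le\mathcal V$. For $p<2$ we have $|z-z'|=\mathcal V^{1/2}Z^{1-p/2}$, and the integral of $Z^{2-p}\le1+Z^p$ over $B$ is at most $C_K$. Since $\delta/\theta\to0$, the quantities
\[
D_{nk}=\int_{E_K\times\T}\big(1\wedge|\nabla u_n(x)-\nabla u_k(y)|\big)\kappa_\delta\,d\pi
\]
satisfy $\lim_{\delta\to0}\limsup_{n,k}D_{nk}=0$. Now
\[
\int_{E_K}\big(1\wedge|\nabla u_n-\nabla u_k|\big)d\mu\le D_{nk}+D_{kk},
\]
so $\nabla u_n$ is Cauchy in measure on $E_K$. The weak convergence above identifies its limit as $\nabla u$. Therefore $q_n\to q$ and $e_n\to e$ in measure on $\{u\ne0\}$.

\textbf{Step 3 (Passage to the limit).} For $0<h\le1$, Corollary \ref{flux} and \eqref{tail} give
\[
\sup_n\int_{\{|u_n|\notin[h,1/h]\}}|q_n|\,d\mu\le Ch^\alpha .
\]
On the complementary set, $q_n$ is bounded in $L^{p'}(\mu)$ by a constant depending on $h$. Hence $(q_n)$ is uniformly integrable. Since $\mu(u=0,\ |u_n|\ge h)\to0$, we also have $\int_{\{u=0\}}|q_n|\,d\mu\to0$. With Step 2, this gives $q_n\to q$ in $L^1(\mu)$.

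In \eqref{ito} for $u_n$, every term other than the one containing $\nu_n$ now converges in probability, uniformly in $t$, to its counterpart for $u$. The terms with $b_n$ and $f_n$ tend to zero. Pass to a subsequence along which these convergences are almost sure for a countable dense family of test functions, and along which $u_n\to u$ and $e_n\1_{\{u\neq0\}}\to e$ a.e. Then $\nu_n$ converges vaguely, almost surely, to a random measure $\nu$. The limiting processes are continuous, so $\nu$ charges no time slice, and \eqref{ito} follows. Fatou's lemma gives $\nu\ge e\,\delta_u$ and $\E|\nu|<\infty$. \qed

\subsection{Proof of Theorem \ref{uniq}}

Here $\rr=0$. Letting $\delta\to0$ in Proposition \ref{stab} gives $\E\|u(\tau)-v(\tau)\|_1\le\|u_0-v_0\|_1$. By \eqref{ito} with $\eta(r)=r$ and $\phi=1$, we have $\E\int(u(\tau)-v(\tau))=\int(u_0-v_0)$. Adding the two relations proves the theorem. \qed

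\subsection{Proof of Theorem \ref{non}}

Suppose that $u$ is such a solution.

\textbf{Step 1 (A lower bound).} On $\{\tau>0\}$, continuity in $L^1$ shows that $u(t)$ changes sign for all small $t$. Lemma \ref{cross} and monotone convergence then give $P(h)\ge ch$ for small $h$.

If $\iota=0$, then \eqref{M} and \eqref{P} yield
\[
ch\le Ch^{(\gamma+1)/p}\mu(0<|u|\le h)^{1/p'}=o(h),
\]
because $\gamma\ge p-1$. This is a contradiction.

From now on $\iota=1$. Put $\Theta(h)=1+N(h)/h$. Since $\gamma\ge p/2$, the same two estimates give, for small $h$,
\begin{equation}\label{Th}
P(h)\le Ch^{3/2}\Theta(h),\qquad\text{and hence}\qquad\Theta(h)\ge ch^{-1/2}.
\end{equation}

\textbf{Step 2 (Comparison of two scales).} Let $K\ge4$, and let $H=Kh$ and $\ell$ be small. The constants below do not depend on $K$, $h$ or $\ell$. Choose an odd $\eta\in C^2$ with $\eta(r)=r$ for $|r|\le H/2$, $0\le\eta'\le\1_{[-H,H]}$ and $|\eta''|\le C/H$. Set $z=\kappa_\ell*\eta(u)$. By \eqref{ito}, for each $x$ the process $z(\cdot,x)$ is a continuous semimartingale,
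\[
dz=dV+\Sigma\,dW,\qquad\Sigma=\kappa_\ell*\big(\eta'(u)\sigma(\cdot,u)\big).
\]
By \eqref{M}, its finite variation part satisfies
\[
\int\E\int_0^\tau|dV|\,dx\le C\frac{Q(H)}\ell+C\frac{M(H)+N(H)}H\le C\frac{Q(H)}\ell+C\Theta(H).
\]
Apply It\^o's formula to $\zeta(z)$, where $\zeta$ is even, $\zeta(0)=0$ and $\1_{[-2h,2h]}\le\zeta''\le\1_{[-3h,3h]}$. Since $|\zeta'|\le3h$ and $|z|\le H$,
\begin{equation}\label{z}
\int_{\{|z|\le2h\}}|\Sigma|^2\,d\mu\le Ch\Big(\Theta(H)+\frac{Q(H)}\ell\Big).
\end{equation}

To compare $z$ with $u$, let
\[
O(x)=\int\kappa_\ell(x-y)\,|\eta(u(y))-\eta(u(x))|\,dy .
\]
Approximating $\eta$ by functions which are constant near zero, we find $\int O\,d\mu\le\ell P(H)$. Suppose that $|u(x)|\le h$. At a point $y$ with $|u(y)|\le H/2$ we have $\eta(u(y))=u(y)$ and $\eta'(u(y))=1$. At any other point, $|\eta(u(y))-\eta(u(x))|\ge h$ and $|\eta'(u(y))\sigma(y,u(y))|\le2L$. It follows that
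\[
|z(x)|\le h+O(x),\qquad|\Sigma(x)-\sigma(x,0)|\le C\big(\ell+h+O(x)/h\big).
\]
Hence there is $\eps_0=\eps_0(L)>0$ such that $|z|\le2h$ and $|\Sigma|\ge1/(2L)$ on $\{|u|\le h,\ O\le\eps_0h\}$. By \eqref{z} and Chebyshev's inequality,
\[
\Theta(h)\le C\Big(\Theta(H)+\frac{Q(H)}\ell+\frac{\ell P(H)}{h^2}\Big).
\]

\textbf{Step 3 (Iteration).} Choose $\ell=K^{-2}H^{1/2}$. Both inequalities in \eqref{Th} together give
\[
\Theta(H/K)\le C_0\big(1+K^2Q(H)\big)\Theta(H),
\]
with $C_0$ independent of $K$. Fix $K>4+4C_0^2$. Since $Q(H)\to0$ as $H\to0$, we have $\Theta(H/K)\le2C_0\Theta(H)$ for all small $H$. Therefore $\Theta(K^{-i}H)\le(2C_0)^i\Theta(H)$ for every $i\ge1$. By \eqref{Th}, the left side is at least $cK^{i/2}$. As $\sqrt K>2C_0$, this is a contradiction for large $i$. \qed

\section{Instantaneous extinction}

Theorem \ref{non} leaves open whether the approximations $u_n$ might converge to a weaker kind of solution that still attains the initial value. In general they do not.

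\subsection{Main result}

\begin{theorem}\label{ext}
Let $\gamma>p/2$, and let $\sigma=\sigma(r)$ satisfy $(\mathbf H^1_\sigma)$. Let $y$ solve the scalar equation $dy=\sigma(y)\,dW$ with $y(0)=0$. For every $u_0\in L^\infty$ with $\int u_0=0$ and every $t\in(0,T]$,
\[
\lim_{n\to\infty}\E\|u_n(t)-y(t)\|_1=0 .
\]
\end{theorem}

\begin{rem}
Let $p>2$ and $p/2<\gamma<p-1$, and take the noise $\varsigma\,d\beta$ with a constant $\varsigma$. For $\varsigma=0$, Theorem \ref{exist} shows that $u_n$ converges to a solution which is continuous at $t=0$. For every $\varsigma\ne0$, the difference $u_n-\varsigma\beta$ tends to zero at all positive times. Instantaneous extinction is familiar for very singular deterministic diffusion \cite{V}. Here it is caused by noise in an equation that is otherwise well posed.
\end{rem}

\subsection{Proof of Theorem \ref{ext}}

\textbf{Step 1.} Choose $\eps\in(0,1)$ with $\eps<2\gamma/p-1$. Arguing as in \eqref{occ}, the last assertion of Proposition \ref{key} gives $N(h)\le Ch^{(1-\eps)/2}$ for $u_n$, uniformly in $n$. Take $h=1/n$. By \eqref{M} and \eqref{P},
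\[
P(h)/h\le Ch^{\gamma/p-(1+\eps)/2}\longrightarrow0 .
\]
Since $\|u_n^\pm\|_1\le h+\|u_n\|_2\,|\{\pm u_n>h\}|^{1/2}$, Lemma \ref{cross} and \eqref{mom} yield
\begin{equation}\label{sign}
\E\int_0^T\min\big\{\|u_n^+\|_1,\|u_n^-\|_1\big\}\,dt\longrightarrow0 .
\end{equation}

\textbf{Step 2.} We have $\|u_n\|_1=|\int u_n|+2\min\{\|u_n^+\|_1,\|u_n^-\|_1\}$. Integrating \eqref{app} over $\T$ gives $\E|\int u_n(t)|\le C\sqrt t+o(1)$. Let $y_n$ solve \eqref{app} with initial value zero. By uniqueness it is constant in space, and Tanaka's formula with \eqref{tail} gives $\sup_t\E|y_n(t)-y(t)|\to0$. Also $\E|y(t)|\le C\sqrt t$. For $0<s\le t$, the last assertion of Lemma \ref{applem} and \eqref{sign} now give
\[
\limsup_n\E\|u_n(t)-y_n(t)\|_1\le\limsup_n\frac1s\int_0^s\E\|u_n-y_n\|_1\,dt'\le C\sqrt s .
\]
Letting $s\to0$ proves the theorem. \qed

\section{Examples/Applications}

In the first two subsections we take
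\begin{equation}\label{exnoise}
\sigma_k(x,r)=g(r)\psi_k(x),\qquad\sum_k\|\psi_k\|_{C^1}^2<\infty,\qquad\min_x\sum_k\psi_k(x)^2>0,
\end{equation}
with $g$ Lipschitz. Then $(\mathbf H^0_\sigma)$ holds if $g(0)=0$, and $(\mathbf H^1_\sigma)$ holds otherwise. We call an equation \emph{well posed} if it has a unique solution on $[0,T]$ for every $u_0\in L^\infty$.

\subsection{Stochastic Leibenson and Trudinger equations}

For $m>0$ consider
\begin{equation}\label{leib}
du=\Delta_p(|u|^{m-1}u)\,dt+\sigma(x,u)\,dW .
\end{equation}
After a linear change of time, this is \eqref{eq} with $\gamma=(1-m)(p-1)$. Theorems \ref{exist}--\ref{non} give the following classification.

\begin{corollary}
Assume \eqref{exnoise}. If $g(0)=0$, then \eqref{leib} is well posed for all $m>0$ and $p>1$. If $g(0)\ne0$, it is well posed if and only if
\[
m>\frac{p-2}{2(p-1)} .
\]
\end{corollary}

The choice $m=1/(p-1)$, $g=1$ and $u=|v|^{p-2}v$ gives Trudinger's equation
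\[
d(|v|^{p-2}v)=\Delta_pv\,dt+\sum_k\psi_k\,d\beta_k .
\]
It is therefore well posed if and only if $p<4$, in every dimension.

\subsection{Existence by noise}

Exponents $\gamma\ge p-1$ correspond to logarithmic and very fast diffusion. For $p<2$, some of them lie below the stochastic threshold.

\begin{corollary}
Let $1<p<2$ and $p-1\le\gamma<p/2$. Without noise, \eqref{eq} has no local solution for any initial value that changes sign. With the noise \eqref{exnoise} and $g(0)\ne0$, it is well posed.
\end{corollary}

\subsection{A multi-valued sandpile inclusion}

Let
\[
\Phi(z)=z\,\vartheta(z),\qquad\vartheta(z)=2+\sin\big(\log\log\log(16+z^2)\big).
\]
Then $1\le\vartheta\le3$ and $|z\vartheta'(z)|\le\frac34$, so $\frac14\le\Phi'\le4$. With $\sign(0)=[-1,1]$, define an operator in $L^1(0,1)$ by
\[
\mathcal Au=\big\{-\Phi(w')'\ :\ w\in W^{2,1}(0,1),\ w'(0)=w'(1)=0,\ w\in\sign(u)\text{ a.e.}\big\}.
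\]
By Lemma \ref{op}, $\mathcal A$ is $m$-accretive and densely defined, and its resolvents $J_\lambda=(I+\lambda\mathcal A)^{-1}$ preserve order. For the inclusion $du+\mathcal Au\,dt\ni\varsigma\,d\beta$, consider the Yosida approximation
\begin{equation}\label{yos}
du_\lambda+\lambda^{-1}(u_\lambda-J_\lambda u_\lambda)\,dt=\varsigma\,d\beta
\end{equation}
and the implicit Euler scheme
\begin{equation}\label{eul}
u^k=J_\lambda\big(u^{k-1}+\varsigma\beta(k\lambda)-\varsigma\beta((k-1)\lambda)\big),\qquad u_\lambda(t)=u^{\lceil t/\lambda\rceil}.
\end{equation}
For $\varsigma=0$, both converge to the Crandall--Liggett semigroup.

\begin{theorem}\label{fail}
Let $\varsigma\ne0$ and $u_0(x)=x-\frac12$, and let $u_\lambda$ be given by \eqref{yos} or \eqref{eul}. For every sufficiently small $t>0$, the real random variables $\int_0^1u_0\,u_\lambda(t)\,dx$ do not converge in law as $\lambda\to0$.
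\end{theorem}

\begin{proof}
\textbf{Step 1 (The flux).} Let $\mathcal C$ be the closed convex set of nondecreasing functions with values in $[-\frac12,\frac12]$. By Lemma \ref{op}, the map $v\mapsto J_\lambda(v+b)-b$ preserves $\mathcal C$ for every constant $b$.

For \eqref{yos}, put $t^*=t$, $v=u_\lambda-\varsigma\beta$ and $f=u_\lambda$. For \eqref{eul}, put $t^*=\lambda\lceil t/\lambda\rceil$, let $v$ interpolate the values $u^k-\varsigma\beta(k\lambda)$ linearly, and put $f(t)=v(t^*-\lambda)+\varsigma\beta(t^*)$. In both cases $v(t)\in\mathcal C$; for \eqref{yos} this follows from variation of constants and Picard iteration. Let $U=J_\lambda f$, let $w$ be the associated function, and put $q=\Phi(w')$. Then
\begin{equation}\label{U}
\partial_tv=\partial_xq,\qquad U(t)=\varsigma\beta(t^*)+v(t^*)+\chi\lambda\,\partial_xq(t),
\end{equation}
where $\chi=1$ for \eqref{yos} and $\chi=0$ for \eqref{eul}. Since $w$ is nondecreasing, $|w|\le1$ and $\lambda|\partial_xq|=|U-f|\le1$, we have
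\begin{equation}\label{qb}
0\le w'\le q\le1/\lambda,\qquad\int_0^1q\,dx\le6 .
\end{equation}

\textbf{Step 2 (The zero set is short).} Let $I(t)$ be the interval on which $U(t)=0$. Note that $w'=0$ a.e.\ outside $I(t)$. Let $t\ge\lambda$ and $k\in\mathbb N$. If $|I(t)|\ge2/k$, then $I(t)$ contains one of the $k$ intervals $(\frac{i-1}k,\frac ik)$. Let $\psi$ be a smooth probability density supported in that interval, with $|\psi'|\le Ck^2$. By \eqref{U} and \eqref{qb},
\[
0=\int\psi\,U(t)=\varsigma\beta(t^*)+\int\psi\,v(t^*-\lambda)+O(\lambda k^2),
\]
with a deterministic bound on the error. The increment $\beta(t^*)-\beta(t^*-\lambda)$ is independent of the past up to time $t^*-\lambda$, and its density is at most $\lambda^{-1/2}$. Hence $\PP(|I(t)|\ge2/k)\le C\sqrt\lambda\,k^3$. Taking $k=\lceil\lambda^{-1/8}\rceil$ gives $\E|I(t)|\le C\lambda^{1/8}$.

Splitting according to whether $w'\le\lambda^{-1/16}$, we obtain
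\[
\E\Big|\int q-\vartheta(1/\lambda)\int w'\Big|\le2\lambda^{-1/16}\,\E|I(t)|+2\sup_{\lambda^{-1/16}\le z\le1/\lambda}|\vartheta(z)-\vartheta(1/\lambda)| .
\]
The right side tends to zero, uniformly in $t\ge\lambda$.

\textbf{Step 3 (Oscillation).} Fix $t\le1/288$ so small that $\PP(|\varsigma\beta(2t)|\ge\frac1{12})\le\frac16$. For $s,\lambda\le t$, relations \eqref{U} and \eqref{qb} give
\[
\int u_0\,U(s)\ge\frac1{12}-6(s+\lambda)\ge\frac1{24},\qquad\int U(s)=\varsigma\beta(s^*).
\]
If $U(s)$ does not change sign, then $\int u_0U(s)\le\frac12|\int U(s)|$. Thus $U(s)$ changes sign whenever $|\varsigma\beta(s^*)|<\frac1{12}$, and in that case $\int w'=2$. Consequently $\frac53\le\E\int w'\le2$. Since $\int u_0u_\lambda(t)=\frac1{12}-\int_0^{t^*}\!\int q$, Step 2 implies
\[
\limsup_{\lambda\to0}\Big|\E\int u_0\,u_\lambda(t)-\frac1{12}+2t\,\vartheta(1/\lambda)\Big|\le t .
\]
The function $\vartheta(1/\lambda)$ takes each of the values $1$ and $3$ at arbitrarily small $\lambda$, so these expectations do not converge. The random variables equal $\int u_0v(t^*)$ and are uniformly bounded. Hence their laws do not converge either.
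\end{proof}

\section{Appendix}

The following facts about the operator of Subsection 5.3 are of classical type. We include a proof for completeness.

\begin{lemma}\label{op}
The operator $\mathcal A$ is $m$-accretive and densely defined in $L^1(0,1)$. Its resolvents preserve order and fix constants. If $f$ is nondecreasing, then so are $J_\lambda f$ and the associated function $w$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $u_i-\lambda\Phi(w_i')'=f_i$ for $i=1,2$, with $w_i$ as in the definition of $\mathcal A$. The integral of $(\Phi(w_1')-\Phi(w_2'))'$ over each component of $\{w_1>w_2\}$ is nonpositive, and the integrand vanishes a.e.\ on $\{w_1=w_2\}$. Let $E=\{w_1>w_2\}\cup\{u_1>u_2\}$. Up to a null set, $u_1\ge u_2$ and $w_1\ge w_2$ on $E$. Integration over $E$ gives
\[
\|(u_1-u_2)^+\|_1\le\|(f_1-f_2)^+\|_1 .
\]
Thus $\mathcal A$ is accretive and its resolvents preserve order. They clearly fix constants.

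\textbf{Step 2.} Let $f\in L^2$ and $\Psi_\eps(r)=\eps r+((r/\eps)\wedge1)\vee(-1)$. By the Minty--Browder theorem, the Neumann problem
\[
u_\eps-\lambda\Phi(w_\eps')'=f,\qquad w_\eps=\Psi_\eps(u_\eps),
\]
has a solution. Testing with $u_\eps$ gives $\|u_\eps\|_2\le\|f\|_2$, so $w_\eps$ is bounded in $H^2$. Along a subsequence, $u_\eps\rightharpoonup u$ in $L^2$ and $w_\eps\to w$ in $C^1$. Since $|w_\eps|\le1+\eps|u_\eps|$, we have $|w|\le1$. On compact subsets of $\{w<1\}$ we eventually have $u_\eps\le\eps$, so $u\le0$ there. Likewise $u\ge0$ on $\{w>-1\}$. Hence $u=J_\lambda f$.

For $f\in L^1$, approximate by functions in $L^2$. By Step 1 the corresponding $u$ converge in $L^1$. The fluxes then converge in $W^{1,1}$, and a subsequence of the functions $w$ converges in $C^1$. The limit solves the resolvent equation, so $\mathcal A$ is $m$-accretive. Its domain contains every function whose positive and negative parts have disjoint compact supports, and is therefore dense.

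\textbf{Step 3.} Let $f$ be nondecreasing and $q=\Phi(w')$. On a component of $\{q<0\}$, the function $w$ is strictly decreasing. Hence $|w|<1$, $J_\lambda f=0$ and $\lambda q'=-f$ there. Then $q$ is concave on this component and vanishes at its endpoints, which is impossible. So $w$ is nondecreasing. On the interval $\{|w|<1\}$ we have $J_\lambda f=0$. On $\{w=-1\}$ we have $J_\lambda f=f\le0$, and on $\{w=1\}$ we have $J_\lambda f=f\ge0$. Thus $J_\lambda f$ is nondecreasing.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} H.~W.~Alt, S.~Luckhaus, Quasilinear elliptic-parabolic differential equations, \emph{Math. Z.} 183 (1983).

\bibitem{BDR} V.~Barbu, G.~Da Prato, M.~R\"ockner, Stochastic porous media equations and self-organized criticality, \emph{Comm. Math. Phys.} 285 (2009).

\bibitem{BM} L.~Boccardo, F.~Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, \emph{Nonlinear Anal.} 19 (1992).

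\bibitem{CW} J.~Carrillo, P.~Wittbold, Uniqueness of renormalized solutions of degenerate elliptic-parabolic problems, \emph{J. Differential Equations} 156 (1999).

\bibitem{CP} G.-Q.~Chen, B.~Perthame, Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003).

\bibitem{CL} M.~G.~Crandall, T.~M.~Liggett, Generation of semi-groups of nonlinear transformations on general Banach spaces, \emph{Amer. J. Math.} 93 (1971).

\bibitem{DGG} K.~Dareiotis, M.~Gerencs\'er, B.~Gess, Entropy solutions for stochastic porous media equations, \emph{J. Differential Equations} 266 (2019).

\bibitem{DHV} A.~Debussche, M.~Hofmanov\'a, J.~Vovelle, Degenerate parabolic stochastic partial differential equations: quasilinear case, \emph{Ann. Probab.} 44 (2016).

\bibitem{FHL} W.~Fan, W.~Hong, W.~Liu, Generalized Yosida approximation and multi-valued stochastic evolution inclusions, arXiv preprint, February 2025.

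\bibitem{G15} B.~Gess, Finite time extinction for stochastic sign fast diffusion and self-organized criticality, \emph{Comm. Math. Phys.} 335 (2015).

\bibitem{GH} B.~Gess, M.~Hofmanov\'a, Well-posedness and regularity for quasilinear degenerate parabolic-hyperbolic SPDE, \emph{Ann. Probab.} 46 (2018).

\bibitem{GR} B.~Gess, M.~R\"ockner, Singular-degenerate multivalued stochastic fast diffusion equations, \emph{SIAM J. Math. Anal.} 47 (2015).

\bibitem{GT} B.~Gess, J.~M.~T\"olle, Multi-valued, singular stochastic evolution inclusions, \emph{J. Math. Pures Appl.} 101 (2014).

\bibitem{LR} W.~Liu, M.~R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Springer, 2015.

\bibitem{Otto} F.~Otto, $L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations, \emph{J. Differential Equations} 131 (1996).

\bibitem{RRW} J.~Ren, M.~R\"ockner, F.-Y.~Wang, Stochastic generalized porous media and fast diffusion equations, \emph{J. Differential Equations} 238 (2007).

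\bibitem{RSZ} M.~R\"ockner, S.~Shang, T.~Zhang, Well-posedness of stochastic partial differential equations with fully local monotone coefficients, \emph{Math. Ann.} 390 (2024).

\bibitem{SWZ} N.~Sapountzoglou, P.~Wittbold, A.~Zimmermann, On a doubly nonlinear PDE with stochastic perturbation, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 7 (2019).

\bibitem{Sc} L.~Scarpa, Well-posedness for a class of doubly nonlinear stochastic PDEs of divergence type, \emph{J. Differential Equations} 263 (2017).

\bibitem{SS} L.~Scarpa, U.~Stefanelli, Doubly nonlinear stochastic evolution equations, \emph{Math. Models Methods Appl. Sci.} 30 (2020).

\bibitem{VZ} G.~Vallet, A.~Zimmermann, Well-posedness for a pseudomonotone evolution problem with multiplicative noise, \emph{J. Evol. Equ.} 19 (2019).

\bibitem{V} J.~L.~V\'azquez, Nonexistence of solutions for nonlinear heat equations of fast-diffusion type, \emph{J. Math. Pures Appl.} 71 (1992).

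\end{thebibliography}

\end{document}
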